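\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sE{\mathscr{E}}
\def\sF{\mathscr{F}}
\def\sQ{\mathscr{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}

\title{Unlabeled Sensing via the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unlabeled sensing, a vector of $n$ unknowns has to be recovered from $m>n$
linear measurements whose order has been lost. Liang, Lu, Tsakiris and Zhi
showed that, for generic data, the first $n+1$ power sums of the measurements
single out this vector among all complex ones. We give a one-page proof of
their theorem and of the equality of fields behind it. The proof consists of
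differentiating one algebraic relation among the power sums with respect to a
row of the sensing matrix. It extends to any $n+1$ algebraically independent
forms whose degrees have greatest common divisor $1$.
\end{abstract}

\section{Introduction}

\subsection{Unlabeled Sensing}

Let $A^*\in\RR^{m\times n}$ be a known matrix with $m>n\ge 1$, and let
$\xi^*\in\RR^n$ be an unknown vector. \emph{Unlabeled sensing} asks for
$\xi^*$ when all one observes is a vector $y^*$ that lists the entries of
$A^*\xi^*$ in an unknown order. Unnikrishnan, Haghighatshoar and Vetterli
\cite{UHV} proved that a generic $A^*$ with $m\ge 2n$ rows permits the recovery
of every $\xi^*$. Versions with other linear maps in place of permutations
were obtained in \cite{Dokmanic,TP}. Finding the correct order is NP-hard in
general \cite{PWC}, which makes it natural to work with functions of $y^*$
that ignore the order.

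\subsection{Motivation}

Power sums are such functions. Write $[t]=\{1,\dots,t\}$, let
$x=(x_1,\dots,x_n)^\top$ and $y=(y_1,\dots,y_m)^\top$ be vectors of variables,
and put $p_\ell(y)=y_1^\ell+\cdots+y_m^\ell$. By symmetry, $\xi^*$ satisfies
each of the systems
\begin{equation*}
  \sQ_s:\quad p_\ell(A^*x)=p_\ell(y^*),\qquad \ell\in[s].
\end{equation*}
This approach is due to Song, Choi and Shi \cite{SCS}, whose experiments
indicated that $\sQ_{n+1}$ has no other solution. Tsakiris et al.\
\cite{TPCKSC} showed that $\sQ_n$ has at most $n!$ solutions for generic
$A^*$, and uniqueness for $\sQ_{n+1}$ was then proved by Liang, Lu, Tsakiris
and Zhi \cite{LLTZ}.

Their argument takes place in the following fields. Let $k$ be a field of
characteristic zero, let $A=(a_{ij})$ be an $m\times n$ matrix of further
variables, and set
\begin{equation*}
  \sF_s=k\big(A,p_1(Ax),\dots,p_s(Ax)\big)\ \subseteq\ \sE=k(A,x).
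\end{equation*}
They first prove $\sF_m=\sE$, using Gr\"obner bases and a count of prime
ideals. Next they obtain $[\sE:\sF_n]=n!$ from a regular sequence found in
\cite{TPCKSC}, by way of Castelnuovo--Mumford regularity and flatness. Finally
they show that a certain Macaulay resultant is irreducible, which gives
$[\sF_{n+1}:\sF_n]=n!$ and hence $\sF_{n+1}=\sE$. Their companion paper
\cite{LLTZ2} treats the first step geometrically and outlines the other two.
We know of no other proof in the literature.

\subsection{Contributions}

We give a direct proof of the two main theorems of \cite{LLTZ}. In the first,
we spell out what it means for the data to be generic.

\begin{theorem}[\cite{LLTZ}]\label{thm:main}
Let $m>n\ge1$. There is a non-zero polynomial $\Delta\in\RR[A,x]$ with the
following property. If $A^*\in\RR^{m\times n}$ and $\xi^*\in\RR^n$ satisfy
$\Delta(A^*,\xi^*)\ne0$, and $y^*$ is any rearrangement of $A^*\xi^*$, then
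$\sQ_{n+1}$ has exactly one solution in $\CC^n$, namely $\xi^*$.
\end{theorem}

\begin{theorem}[\cite{LLTZ}]\label{thm:fields}
If $m>n\ge1$, then $\sF_{n+1}=\sE$.
\end{theorem}

The inequality $m>n$ is the assumption of \cite{LLTZ} that the matrix is tall.
It is needed: for $m=n\ge2$, each of the $n!$ rearrangements of $y^*$ yields a
solution.

The idea is to treat the entries of $A$ as variables that can be
differentiated. The $n+1$ polynomials $p_\ell(Ax)$ in $n$ unknowns must
satisfy an algebraic relation. A row of $A$ enters them only through its inner
product with $x$, so the gradient of the relation with respect to that row is
a multiple of $x$. This gives the direction of $x$, and the linear form
$p_1(Ax)$ gives the scale. Besides the chain rule, we need just two facts: any
$n+1$ polynomials in $n$ variables are algebraically dependent, and a non-zero
univariate polynomial of degree at most $n$ over a field has at most $n$
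roots. No degree of a field extension has to be computed. The whole proof is
in Section~\ref{sec:proof}. Section~\ref{sec:forms}, which is not needed for
it, replaces the power sums by other forms.

Recovering coordinates by differentiating a relation with respect to
indeterminate coefficients is an old device of Kronecker. It appears in his
proof of the primitive element theorem \cite[Chapter~II, \S9]{ZS}, in
polynomial system solving \cite{GLS}, and in the formulas that read off a
common root from the derivatives of a resultant \cite[Chapter~3]{GKZ}. Our
contribution is to see that a single row of $A$ can serve as these
coefficients. The last step, in which a rational expression for $x$ is
specialized to the data, is the same as in \cite{LLTZ}.

Two general results have a similar flavor. By \cite{GGU}, a point of an
$n$-dimensional variety is identified by $n+1$ linear measurements chosen
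independently and generically from a non-degenerate irreducible family. The
measurements $p_\ell(A^*x)$, in contrast, all share one matrix. The
transversality theorem of \cite{BDES} gives recovery in a generic subspace
from measurements that separate the orbits of a compact group, whereas
$p_1,\dots,p_{n+1}$ do not separate the orbits of the symmetric group once
$m>n+1$. We use neither result.

\section{The Field $\sF_{n+1}$}\label{sec:proof}

Assume $m>n\ge1$. We abbreviate $u_\ell=p_\ell(Ax)\in k[A,x]$ and
$u=(u_1,\dots,u_{n+1})$, and we let $r=(r_1,\dots,r_{n+1})$ be new variables.
For $P\in k[A,r]$, the element $P(A,u)$ of $k[A,x]$ is obtained by
substituting $u$ for $r$. Partial derivatives of $P$ are taken before this
substitution. Both theorems will follow from an inversion formula.

\begin{proposition}\label{prp:inverse}
There exist $f\in k[A,r]^n$ and $g\in k[A,r]$ such that $g(A,u)\ne0$ and
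\begin{equation}\label{eq:inverse}
  g(A,u)\,x=u_1\,f(A,u).
\end{equation}
\end{proposition}

We first recover $x$ up to a scalar.

\begin{lemma}\label{lem:direction}
There exist $f\in k[A,r]^n$ and a non-zero $\lambda\in k[A,x]$ such that
$f(A,u)=\lambda x$.
\end{lemma}

\begin{proof}
The $n+1$ elements $u_\ell$ of $k(A)[x_1,\dots,x_n]$ are algebraically
dependent over $k(A)$. Clearing denominators, we get a non-zero $F\in k[A,r]$
with $F(A,u)=0$. Choose such an $F$ of least total degree, and put
\begin{equation*}
  \varphi(t)=\sum_{\ell\in[n+1]}\ell\,
  \frac{\partial F}{\partial r_\ell}(A,u)\,t^{\ell-1}\ \in\ \sE[t].
\end{equation*}
Since $F\ne0$ and $F(A,u)=0$, some variable $r_\ell$ occurs in $F$. In
characteristic zero, $\partial F/\partial r_\ell$ is then a non-zero
polynomial of smaller degree than $F$, so it does not vanish at $(A,u)$. Thus
$\varphi$ is non-zero, of degree at most $n$. The entries
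$\eta_i=\sum_{j\in[n]}a_{ij}x_j$ of $Ax$ are $m>n$ distinct elements of $\sE$,
so we can fix an index $i$ with $\varphi(\eta_i)\ne0$.

Now differentiate the identity $F(A,u)=0$ of $k[A,x]$ with respect to
$a_{ij}$. As $\partial u_\ell/\partial a_{ij}=\ell\,\eta_i^{\ell-1}x_j$, the
chain rule gives
\begin{equation*}
  \frac{\partial F}{\partial a_{ij}}(A,u)+\varphi(\eta_i)\,x_j=0,
  \qquad j\in[n].
\end{equation*}
Take $f_j=\partial F/\partial a_{ij}$ and $\lambda=-\varphi(\eta_i)$.
\end{proof}

The first power sum removes the scalar.

\begin{proof}[Proof of Proposition \ref{prp:inverse}]
With $f$ and $\lambda$ as in Lemma~\ref{lem:direction}, set $g=p_1(Af)$.
Because $p_1$ is linear, $g(A,u)=p_1(\lambda Ax)=\lambda u_1\ne0$. Both sides
of \eqref{eq:inverse} equal $\lambda u_1x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
By \eqref{eq:inverse}, every $x_j$ lies in $k(A,u)=\sF_{n+1}$.
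\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=\RR$ and $\Delta=g(A,u)$, and put
$r^*=\big(p_1(y^*),\dots,p_{n+1}(y^*)\big)$. A vector $\xi\in\CC^n$ solves
$\sQ_{n+1}$ exactly when $u$ takes the value $r^*$ at $(A^*,\xi)$. This holds
for $\xi^*$, since power sums are symmetric, and therefore
$g(A^*,r^*)=\Delta(A^*,\xi^*)\ne0$. For any solution $\xi$, evaluating the
polynomial identity \eqref{eq:inverse} at $(A^*,\xi)$ gives
\begin{equation*}
  \xi=\frac{r_1^*\,f(A^*,r^*)}{g(A^*,r^*)}.
\end{equation*}
The right-hand side does not depend on $\xi$, so $\xi=\xi^*$.
\end{proof}

\begin{remark}
In hindsight, $F$ is a scalar multiple of the resultant studied in
\cite[Section~4]{LLTZ}. Indeed, by Theorem~\ref{thm:fields} the kernel of the
substitution $k[A,r]\to k[A,x]$ is a prime ideal of height one. It is thus
principal, and generated by its element $F$ of least degree. The resultant
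lies in this kernel and is shown in \cite{LLTZ} to be irreducible. It has
degree $n!$ in $r_{n+1}$, so \eqref{eq:inverse} should not be mistaken for an
efficient algorithm. Our proof is short because it needs only the existence
of $F$.
\end{remark}

\section{The Field Extension $\sF_h\subseteq\sE$}\label{sec:forms}

The argument uses little about power sums. Let $h_1,\dots,h_{n+1}\in k[y]$ be
homogeneous of degrees $d_1,\dots,d_{n+1}$ and algebraically independent over
$k$. Write $v_\ell=h_\ell(Ax)$, $v=(v_1,\dots,v_{n+1})$ and $\sF_h=k(A,v)$.

\begin{proposition}\label{prp:forms}
Let $d=\gcd(d_1,\dots,d_{n+1})$ and $w=x/x_1$. Then $\sF_h=k(A,w,x_1^d)$. In
particular, $\sF_h=\sE$ if and only if $d=1$.
\end{proposition}

\begin{proof}
The substitution $x=(1,0,\dots,0)^\top$ turns $Ax$ into the first column of
$A$, so the $v_\ell$ are algebraically independent over $k$. They are
dependent over $k(A)$, and we choose a non-zero $G\in k[A,r]$ of least total
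degree with $G(A,v)=0$. Independence over $k$ forces some variable $a_{is}$ to
occur in $G$, and minimality gives $(\partial G/\partial a_{is})(A,v)\ne0$. By
the chain rule, for all $j\in[n]$,
\begin{equation*}
  \frac{\partial G}{\partial a_{ij}}(A,v)=\lambda x_j,
  \qquad\text{where}\quad
  \lambda=-\sum_{\ell\in[n+1]}\frac{\partial G}{\partial r_\ell}(A,v)\,
  \frac{\partial h_\ell}{\partial y_i}(Ax).
\end{equation*}
The case $j=s$ shows that $\lambda\ne0$. Taking ratios, we find that the
entries of $w$ lie in $\sF_h$. Since $0\ne v_\ell=x_1^{d_\ell}h_\ell(Aw)$, it
follows that
\begin{equation*}
  \sF_h=k\big(A,w,x_1^{d_1},\dots,x_1^{d_{n+1}}\big)=k\big(A,w,x_1^d\big).
\end{equation*}
Finally, $\sE=k(A,w)(x_1)$ with $x_1$ transcendental over $k(A,w)$, so
$[\sE:\sF_h]=d$.
\end{proof}

\begin{remark}
Let $k=\RR$ and $d=1$. Then each $x_j$ is a quotient of polynomials in $A$ and
$v$. Specializing as in the proof of Theorem~\ref{thm:main}, we see that for
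generic $(A^*,\xi^*)$ the system $h_\ell(A^*x)=h_\ell(A^*\xi^*)$,
$\ell\in[n+1]$, has $\xi^*$ as its only complex solution. When $m>n$, this
covers any $n+1$ power sums with distinct positive exponents $d_\ell$ of
greatest common divisor $1$. These are algebraically independent because the
Jacobian minor $\det\big(d_\ell\,y_i^{d_\ell-1}\big)_{i,\ell\in[n+1]}$ expands
into distinct monomials and so is non-zero. Conjecture~6 of \cite{MSW} is the
analogous statement for $m=n$, with recovery up to permutation. There the
power sums are algebraically dependent, and our argument does not apply.
\end{remark}

\end{document}
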